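\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MT}{\mathrm{MT}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Uniqueness for the martingale transport problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the martingale optimal transport problem on the line has a unique solution for each of the costs $\pm|x-y|^p$, $p>1$, $p\neq2$, as soon as the second marginal has no atoms. The first marginal is arbitrary. Together with the known case $p=1$ and a short argument for $p<1$, this settles uniqueness for all power costs and atomless marginals. The result comes from a general criterion: it suffices that no difference $c(x,\cdot)-c(x',\cdot)$ meets an affine function in more than three points. The number three cannot be raised, even for smooth costs and absolutely continuous marginals. Finally, in every dimension we determine the power costs for which radially symmetric densities always have a unique optimiser.
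\end{abstract}
\maketitle

\section{Introduction}

Martingale optimal transport (MOT) is the version of the Monge--Kantorovich problem in which only martingale couplings compete. It was formulated in \cite{BHP,GHT}, following \cite{HN}, to compute the range of arbitrage-free prices of an exotic option from the prices of vanilla options. An optimiser is a model in which an end of this range is reached. Much of the theory is modelled on classical transport. There the basic result, due to Brenier \cite{Br} and to Gangbo and McCann \cite{GM}, is that the cost $|x-y|^p$, $p\ne1$, has a unique optimal plan when the marginals are sufficiently diffuse.

Beiglb\"ock, Lim and Ob\l\'oj \cite{BLO} showed that the dual of the MOT problem on the line has pointwise solutions for semiconvex costs. Among their main reasons for seeking such solutions were the geometry of primal optimisers and theorems of Brenier type. Even on the line, however, a martingale counterpart of the theorem of Gangbo and McCann has been missing. Uniqueness is known under the martingale Spence--Mirrlees condition, which asks that $c_{xyy}$ have a strict sign \cite{BJ,HT}, and for the costs $\pm|x-y|$ \cite{HN,HK,BJ}. Exponents $p\le 1$ are studied in \cite{Lim,JS}. For $p=2$ all martingale couplings have the same cost. For the other exponents $p>1$, Jourdain and Shao \cite{JS} identify an optimiser under restrictive conditions on the marginals, and we know of no general uniqueness theorem.

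There is a reason for this gap. The known proofs either describe the optimiser explicitly, or show that the mass which leaves a point $x$ goes to at most two points. The martingale condition then fixes the two weights. For $p>1$ an optimiser may split $x$ into three points, see \cite[Section 7.3]{BJ} and \cite{DM}, and the support no longer determines the weights. An excess of target points is also what defeats, in higher dimensions, the conjecture of \cite{GKL} that optimal kernels are carried by the vertices of a simplex, see \cite{DM}. Our aim is to prove uniqueness in the presence of such an excess.

We now fix the notation. Let $(X,Y)$ be the identity map of $\R\times\R$. For probability measures $\mu,\nu$ on $\R$ with finite first moments, put
\[
\MT(\mu,\nu):=\big\{\P:\ X\sim_\P\mu,\ Y\sim_\P\nu,\ \E^\P[Y|X]=X\big\}.
\]
We write $\P_x$ for the conditional law of $Y$ given $X=x$. By Strassen's theorem \cite{St}, $\MT(\mu,\nu)$ is non-empty exactly when $\mu\preceq\nu$ in convex order, and we always assume this. The cost $c:\R\times\R\to\R$ is assumed to be continuous, with $|c(x,y)|\le a(x)+b(y)$ for some $a\in L^1(\mu)$ and $b\in L^1(\nu)$. The primal problem is
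\begin{equation}\label{MOT}
\mathbf P(c):=\inf_{\P\in\MT(\mu,\nu)}\E^\P[c(X,Y)].
\end{equation}
The infimum is attained, because $\MT(\mu,\nu)$ is weakly compact and the objective is continuous on it. Maximisation is covered by changing the sign of $c$. The same definitions apply on $\R^d$. The model for our results is the following theorem, which goes back to \cite{HN,HK}.

\begin{theorem}[{\cite[Theorems 7.3 and 7.4]{BJ}}]\label{thm:known}
If $\mu$ has no atoms and $c(x,y)=\pm|x-y|$, then \eqref{MOT} has a unique minimiser.
\end{theorem}

Our argument does not try to reduce the number of targets of a point $x$. It looks at the problem from the side of the targets. Dual maximisers show that, with countably many exceptions, a point $y$ is an inner target of at most one $x$. Here ``inner'' means that $x$ has further targets on both sides of $y$. In the difference of two minimisers, the mass at inner targets must therefore be cancelled by mass at outermost targets. The martingale condition leaves just enough mass for this, and only if the inner mass is invariant under a non-trivial martingale kernel. Jensen's inequality rules that out.

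\section{Main Results}

We write $J:=\conv(\supp\nu)$, and begin with the condition on the cost.

\begin{definition}\label{def:sub}
The cost $c$ is subtwisted on $J$ if $c(x,\cdot)$ is differentiable in the interior of $J$ for every $x\in J$ and if, for all $x\ne x'$ in $J$ and every affine function $L$, the equation
\[
c(x,y)-c(x',y)=L(y)
\]
has at most three solutions $y\in J$.
\end{definition}

Under the Spence--Mirrlees condition there are at most two solutions. The name is borrowed from Chiappori, McCann and Nesheim \cite{CMN}, whose subtwist condition weakens the twist condition of classical transport in a similar way. Our main theorem reads as follows.

\begin{theorem}\label{thm:main}
Let $\mu\preceq\nu$, let $c$ be subtwisted on $J$, and let $A$ be the set of atoms of $\nu$ in the interior of $J$. Two minimisers of \eqref{MOT} whose restrictions to $\R\times A$ agree are equal. In particular, if $\nu$ has no atoms, then \eqref{MOT} has a unique minimiser.
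\end{theorem}

Under one more condition on the cost, the absence of atoms can be required of $\mu$ instead. For $y_1<y_2<y_3$ with $y_2=\lambda y_1+(1-\lambda)y_3$, set
\begin{equation}\label{eq:Phi}
\Phi_{y_1,y_2,y_3}(x):=\lambda c(x,y_1)+(1-\lambda)c(x,y_3)-c(x,y_2).
\end{equation}
Recall that $\Phi$ is strictly quasi-concave if $\Phi(x_2)>\min\{\Phi(x_1),\Phi(x_3)\}$ whenever $x_1<x_2<x_3$.

\begin{theorem}\label{thm:mu}
Let $\mu\preceq\nu$, let $\mu$ have no atoms, and let $c$ be subtwisted on $J$. Then for every minimiser $\P$ and $\mu$-a.e.\ $x$, the measure $\P_x$ is carried by at most three points. If moreover $\Phi_{y_1,y_2,y_3}$ is strictly quasi-concave on $J$ for all $y_1<y_2<y_3$ in $J$, then \eqref{MOT} has a unique minimiser.
\end{theorem}

The first assertion is a variant of \cite[Theorem 7.1]{BJ}, and the new part is the second. Theorem \ref{thm:main} applies to $c(x,y)=\pm\phi(y-x)$ whenever $\phi''$ is strictly unimodal, see Proposition \ref{pr:costs}. This includes smoothed straddles such as $\sqrt{1+(y-x)^2}$. For powers we obtain the following.

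\begin{corollary}\label{cor:power}
Let $p>0$, $p\ne2$, let $\mu\preceq\nu$ have finite moments of order $p$, and let $c(x,y)=\pm|x-y|^p$. Then \eqref{MOT} has a unique minimiser in each of the following cases:
\begin{enumerate}
\item[(i)] $\nu$ has no atoms and $p>1$;
\item[(ii)] $\mu$ has no atoms, and $c=|x-y|^p$ with $1<p<2$ or $c=-|x-y|^p$ with $p>2$;
\item[(iii)] $\mu$ has no atoms and $p\le1$.
\end{enumerate}
In particular, for atomless marginals both the minimiser and the maximiser of $\E^\P|X-Y|^p$ are unique for every $p\neq 2$.
\end{corollary}

Case (iii) is included for completeness, and the new cases are (i) and (ii). In higher dimensions we treat radially symmetric marginals. For $c=|x-y|^p$ with $p\le1$, uniqueness in this setting is due to Lim \cite{Lim}, whose idea of reducing the problem to lines we follow.

\begin{theorem}\label{thm:radial}
Let $d\ge2$, and let $c=|x-y|^p$ with $0<p<2$ or $c=-|x-y|^p$ with $p>2$. Let $\mu\preceq\nu$ be radially symmetric measures on $\R^d$ with finite moments of order $p$. Suppose that $\mu$ charges none of the sets $\{|x|=r\}$, $r\ge0$, or that $p>1$ and $\nu$ charges none of them. Then \eqref{MOT} has a unique minimiser.

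For every other cost $\pm|x-y|^p$, $p>0$, there are radially symmetric marginals with smooth densities for which \eqref{MOT} has infinitely many minimisers.
\end{theorem}

We end this section with the limits of these results. The supporting examples are in Section \ref{sec:examples}. First, three cannot be replaced by four in Definition \ref{def:sub}, even if the cost is smooth and both marginals have densities (Example \ref{ex:four}). Second, uniqueness fails for every power cost if both marginals may have atoms (Example \ref{ex:atoms}). Third, the condition on $\Phi$ cannot be dropped from Theorem \ref{thm:mu} (Example \ref{ex:cubic}). Example \ref{ex:radial} proves the last assertion of Theorem \ref{thm:radial}.

Two questions are not answered here. On the line, we do not know whether an atomless $\mu$ suffices for the costs $|x-y|^p$, $p>2$, and $-|x-y|^p$, $1<p<2$, when $\nu$ has both atoms and a continuous part. In higher dimensions, we prove nothing without radial symmetry.

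\section{Proofs}

Theorems \ref{thm:main} and \ref{thm:mu} rest on two propositions. Proposition \ref{pr:criterion} is a uniqueness criterion in which no cost appears, and Proposition \ref{pr:inner} verifies its hypothesis by means of a dual maximiser. A global dual maximiser need not exist for our costs, as \cite[Example 4.3]{BLO} shows for $-|x-y|^p$ with $1<p<2$. We therefore work on irreducible components, and first recall the two results that we need.

Put $u_\mu(x):=\int|x-y|\,\mu(dy)$. The pair $(\mu,\nu)$ is \emph{irreducible} if $\{u_\mu<u_\nu\}$ is an open interval which carries $\mu$.

\begin{proposition}[{\cite[Theorem A.4]{BJ}}]\label{pr:decomp}
Let $(I_k)_{k\ge1}$ be the connected components of $\{u_\mu<u_\nu\}$ and put $\mu_k:=\mu|_{I_k}$. There are measures $\nu_k\le\nu$ such that each pair $(\mu_k,\nu_k)$ is irreducible and, for every $\P\in\MT(\mu,\nu)$, the restriction of $\P$ to $I_k\times\R$ belongs to $\MT(\mu_k,\nu_k)$. The rest of $\P$ is carried by the diagonal.
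\end{proposition}

\begin{theorem}[{\cite[Theorem 6.2]{BNT}, in the form of \cite[Theorem 3.2]{BLO}}]\label{thm:dual}
Let $(\mu,\nu)$ be irreducible. There are functions $f:\R\to\R\cup\{+\infty\}$, $g:\R\to\R\cup\{-\infty\}$ and $h:\R\to\R$, with $f$ finite $\mu$-a.e., such that
\[
g(y)\le c(x,y)+f(x)+h(x)(y-x)\qquad\text{for all }x,y\in\R,
\]
with equality $\P$-a.s.\ for every minimiser $\P$ of \eqref{MOT}.
\end{theorem}

The restriction of a minimiser to $I_k\times\R$ is a minimiser for $(\mu_k,\nu_k)$, since otherwise this piece could be replaced by a cheaper one. The hypotheses of our one-dimensional results pass to the normalised pairs $(\mu_k,\nu_k)$. So in proving them we may, and do, assume that $(\mu,\nu)$ is irreducible.

Fix $(f,g,h)$ as in Theorem \ref{thm:dual} and let $D:=\{x\in J: f(x)<\infty\}$, so that $\mu(D)=1$. As in \cite{BLO}, put
\[
v_x(y):=c(x,y)+f(x)+h(x)(y-x),\qquad x\in D,
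\]
and replace $g$ by the larger function $\inf_{x\in D}v_x$. This preserves the almost sure equality and makes $g$ upper semicontinuous. Hence the contact sets
\[
\Gamma_x:=\{y\in J: v_x(y)=g(y)\},\qquad x\in D,
\]
are closed, and every minimiser $\P$ satisfies
\begin{equation}\label{eq:supp}
\supp\P_x\subseteq\Gamma_x\qquad\text{for $\mu$-a.e.\ }x.
\end{equation}
For $x,x'\in D$, the continuous function $v_x-v_{x'}$ is non-positive on $\Gamma_x$ and non-negative on $\Gamma_{x'}$. Consequently,
\begin{equation}\label{eq:zero}
\text{$v_x-v_{x'}$ has a zero in every interval that meets both $\Gamma_x$ and $\Gamma_{x'}$.}
\end{equation}

We come to the criterion. As in the uniqueness theorems of \cite{HW,CMN}, a part of the support is assumed to be a graph over the second coordinate. Here, however, the remaining part need not be a graph over the first.

\begin{proposition}\label{pr:criterion}
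Let $\P,\P'\in\MT(\mu,\nu)$ and $\Q:=\frac12(\P+\P')$. Put
\[
l(x):=\inf\supp\Q_x,\qquad r(x):=\sup\supp\Q_x,\qquad O:=\{(x,y): l(x)<y<r(x)\}.
\]
Suppose that the restriction of $|\P-\P'|$ to $O$ is concentrated on a set $G$ which meets each line $\R\times\{y\}$ at most once. Then $\P=\P'$.
\end{proposition}

\begin{proof}
The functions $l,r$ are Borel and may take infinite values. Let $\rho:=\P-\P'$, let $\rho^\circ$ be its restriction to $O$, and let $\rho^\partial:=\rho-\rho^\circ$. Denote by $\rho_x=\P_x-\P'_x$, $\rho_x^\circ$ and $\rho^\partial_x$ their disintegrations with respect to $\mu$. For $\mu$-a.e.\ $x$, the measure $\rho_x$ annihilates affine functions, and $\rho^\partial_x$ is carried by those of the points $l(x),r(x)$ that are finite. If $l(x)=r(x)$, then $\rho_x=0$. Let $\alpha$ and $\beta$ be the second marginals of $|\rho^\circ|$ and $|\rho^\partial|$. Both are bounded by $2\nu$.

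{\bf Step 1.} We claim that $\alpha\le\beta$. By inner regularity, the positive and negative parts of $\rho^\circ$ are concentrated on disjoint $\sigma$-compact subsets of $G$. Since $Y$ is injective on $G$, the images of these sets under $Y$ are disjoint Borel sets. Hence $\alpha=|Y_\#\rho^\circ|$. The plans $\P$ and $\P'$ have the same second marginal, so $Y_\#\rho^\circ=-Y_\#\rho^\partial$. Therefore
\[
\alpha=|Y_\#\rho^\partial|\le\beta.
\]

{\bf Step 2.} We claim that
\begin{equation}\label{eq:mass}
|\rho_x^\partial|(\R)\le|\rho_x^\circ|(\R)\qquad\text{for $\mu$-a.e.\ }x.
\end{equation}
Fix $x$ with $l:=l(x)<r:=r(x)$. There are two cases.

\smallskip\noindent{\it Case 1: $l$ and $r$ are finite.} Put $\lambda_x(y):=(r-y)/(r-l)$. Integrating the affine functions $\lambda_x$ and $1-\lambda_x$ against $\rho_x$ gives
\[
\rho_x(\{l\})=-\int\lambda_x\,d\rho_x^\circ,\qquad \rho_x(\{r\})=-\int(1-\lambda_x)\,d\rho_x^\circ .
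\]
Thus
\begin{equation}\label{eq:sweep}
|\rho_x^\partial|\le\int\big(\lambda_x(y)\delta_l+(1-\lambda_x(y))\delta_r\big)\,|\rho_x^\circ|(dy).
\end{equation}
The right-hand side has total mass $|\rho^\circ_x|(\R)$. So \eqref{eq:mass} holds, and equality in \eqref{eq:mass} forces equality in \eqref{eq:sweep}.

\smallskip\noindent{\it Case 2: $l$ or $r$ is infinite.} We show that \eqref{eq:mass} holds, and that it is strict unless $\rho_x^\circ=0$. If both are infinite, this is clear because $\rho_x^\partial=0$. Otherwise say that $l$ is finite. Then $|\rho_x^\partial|(\R)=|\rho_x^\circ(\R)|$. Moreover $\int(y-l)\,\rho_x^\circ(dy)=0$, and the integrand is positive. So $\rho^\circ_x$ either vanishes or takes both signs, and in the second event $|\rho_x^\circ(\R)|<|\rho_x^\circ|(\R)$.

{\bf Step 3.} Integrating \eqref{eq:mass} gives $\beta(\R)\le\alpha(\R)$. By Step 1 we get $\alpha=\beta$, and so equality holds in \eqref{eq:mass} for $\mu$-a.e.\ $x$. Hence, up to a $\mu$-null set, $\rho_x=0$ in Case 2, and \eqref{eq:sweep} is an equality on the set $B$ of those $x$ that fall under Case 1. The function $\psi(y):=\sqrt{1+y^2}$ is $\nu$-integrable, and
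\begin{align*}
0&=\int\psi\,d\beta-\int\psi\,d\alpha\\
&=\int_B\int\Big(\lambda_x(y)\psi(l(x))+(1-\lambda_x(y))\psi(r(x))-\psi(y)\Big)\,|\rho^\circ_x|(dy)\,\mu(dx).
\end{align*}
Since $\psi$ is strictly convex, the integrand is positive on $O$. Thus $\rho^\circ=0$. Then $\beta=\alpha=0$, and so $\rho=0$.
\end{proof}

We call $y\in\Gamma_x$ an \emph{inner point} of $\Gamma_x$ if $\Gamma_x$ contains a point smaller than $y$ and a point larger than $y$.

\begin{proposition}\label{pr:inner}
Let $c$ be subtwisted on $J$. There is a countable subset $E$ of the interior of $J$ such that every $y\notin E$ is an inner point of $\Gamma_x$ for at most one $x\in D$.
\end{proposition}

\begin{proof}
Let $E$ be the set of interior points of $J$ at which $z\mapsto g(z)-qz$ has a strict local maximum for some rational $q$. Each such point is the only maximiser of this function on some interval with rational endpoints, so $E$ is countable.

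Suppose that $y\notin E$ is an inner point of both $\Gamma_x$ and $\Gamma_{x'}$, where $x\ne x'$. Then $y$ is interior to $J$, and $w:=v_x-v_{x'}$ vanishes at $y$.

{\bf Step 1.} We claim that $w'(y)=0$. If not, we may assume that $v_x'(y)<q<v_{x'}'(y)$ for a rational $q$. For $z>y$ close to $y$ we then have
\[
g(z)\le v_x(z)<g(y)+q(z-y),
\]
and for $z<y$ close to $y$ the same holds with $v_{x'}$ in place of $v_x$. This means that $y\in E$, a contradiction.

{\bf Step 2.} By \eqref{eq:zero}, the function $w$ has zeros $y_-<y<y_+$ in $J$. It differs from $c(x,\cdot)-c(x',\cdot)$ by an affine function, so it has no other zeros in $J$. Thus $w$ has constant sign on $]y_-,y[$ and on $]y,y_+[$. Exchanging $x$ and $x'$ if necessary, we may assume that it is positive on the first interval.

If $w$ is also positive on the second, then for small $\epsilon>0$ the equation $w=\epsilon$ has at least two solutions in each of the two intervals.

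If $w$ is negative on the second, put $L(z):=\epsilon(y-z)$. The function $w-L$ is negative at $y_-$. For small $\epsilon>0$ it is positive at the midpoint of $[y_-,y]$. By Step 1 it is negative immediately to the left of $y$. So it has at least two zeros in $]y_-,y[$. The same argument with the signs reversed gives two zeros in $]y,y_+[$.

In both cases $c(x,\cdot)-c(x',\cdot)$ agrees with an affine function at four points of $J$, contrary to Definition \ref{def:sub}.
\end{proof}

We can now prove the two general theorems. In both proofs we use the set
\[
G:=\{(x,y): x\in D,\ y\notin E,\ y\text{ is an inner point of }\Gamma_x\}.
\]
By Proposition \ref{pr:inner}, it meets each line $\R\times\{y\}$ at most once.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\P,\P'$ be minimisers that agree on $\R\times A$, and define $\Q$ and $O$ as in Proposition \ref{pr:criterion}. Then $\Q$ is a minimiser too. By \eqref{eq:supp}, for $\Q$-a.e.\ $(x,y)\in O$ the point $y$ is an inner point of $\Gamma_x$. Next, $|\P-\P'|$ does not charge $\R\times E$. Indeed, $E$ is countable, and each $y\in E$ either belongs to $A$ or has $\nu(\{y\})=0$. Since $|\P-\P'|\le2\Q$, the restriction of $|\P-\P'|$ to $O$ is concentrated on $G$. Proposition \ref{pr:criterion} gives $\P=\P'$.
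\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mu}]
If $\Gamma_x$ has at least four points, choose four disjoint compact intervals with rational endpoints, each of which meets $\Gamma_x$. By \eqref{eq:zero} and Definition \ref{def:sub}, two different points $x$ cannot lead to the same four intervals. So there are only countably many such $x$. As $\mu$ has no atoms, the first assertion follows from \eqref{eq:supp}.

Now assume the quasi-concavity condition. Fix $y\in E$ and let $Z:=\{x\in D:y\in\Gamma_x\}$. Suppose that $y$ is an inner point of $\Gamma_x$. Choose $y_1<y<y_3$ in $\Gamma_x$, and write $y=\lambda y_1+(1-\lambda)y_3$ and $\Phi:=\Phi_{y_1,y,y_3}$. The expression \eqref{eq:Phi} is unchanged when an affine function is added to $c(x,\cdot)$. Hence, for every $x'\in Z$,
\begin{align*}
\Phi(x')&=\lambda v_{x'}(y_1)+(1-\lambda)v_{x'}(y_3)-v_{x'}(y)\\
&\ge\lambda g(y_1)+(1-\lambda)g(y_3)-g(y)=\Phi(x).
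\end{align*}
By strict quasi-concavity, $Z$ cannot contain points on both sides of $x$. So $x$ is the smallest or the largest element of $Z$.

It follows that only countably many sets $\Gamma_x$ have an inner point in $E$, and the corresponding $x$ form a $\mu$-null set. Given two minimisers $\P,\P'$, we conclude from \eqref{eq:supp} that $\Q$-a.e.\ point of $O$ lies in $G$. Proposition \ref{pr:criterion} gives $\P=\P'$.
\end{proof}

Next we verify the hypotheses for costs that depend on $y-x$. Call a function \emph{peaked} if it is strictly increasing on $]-\infty,0[$ and strictly decreasing on $]0,\infty[$. The second part of the next proposition is a strict form of Ibragimov's theorem \cite{Ib} that convolution with a log-concave function preserves unimodality.

\begin{proposition}\label{pr:costs}
Let $c(x,y)=\phi(y-x)$, where $\phi\in C^1(\R)$ and $\phi'$ is locally absolutely continuous with derivative $k$. If $k$ or $-k$ is peaked, then $c$ is subtwisted on every interval. If $k$ is peaked, then all the functions \eqref{eq:Phi} are strictly quasi-concave.
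\end{proposition}

\begin{proof}
Definition \ref{def:sub} is invariant under $c\mapsto-c$, so we may assume that $k$ is peaked. For $\epsilon>0$ put $k_\epsilon(z):=k(z+\epsilon)-k(z-\epsilon)$. This function is positive for $z<-\epsilon$, negative for $z>\epsilon$, and strictly decreasing in between. So there is a point $z_\epsilon$ such that $k_\epsilon>0$ a.e.\ to the left of $z_\epsilon$ and $k_\epsilon<0$ a.e.\ to its right.

{\bf Step 1.} Let $x<x'$. The second derivative of $c(x,\cdot)-c(x',\cdot)$ is a translate of $k_\epsilon$ with $\epsilon=(x'-x)/2$. Hence its first derivative strictly increases and then strictly decreases, and takes each value at most twice. By Rolle's theorem, $c$ is subtwisted.

{\bf Step 2.} Fix $y_1<y_2<y_3$ and let $\Phi:=\Phi_{y_1,y_2,y_3}$. Then $\Phi(x)=\int K(y)k(y-x)\,dy$, where $K$ is a tent function which is positive exactly on $]y_1,y_3[$ and has its vertex at $y_2$. In particular $K$ is log-concave. For fixed $\epsilon>0$ we have
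\begin{equation}\label{eq:I}
\Phi(x-\epsilon)-\Phi(x+\epsilon)=I(x+z_\epsilon),\qquad I(s):=\int K(s+t)\,k_\epsilon(z_\epsilon+t)\,dt .
\end{equation}
We claim that $I(s)\ge0$ and $s<s'$ imply $I(s')>0$. Clearly $I<0$ on $]-\infty,y_1]$ and $I>0$ on $[y_3,\infty[$. So we may assume that $y_1<s<s'<y_3$. By log-concavity, the function
\[
t\mapsto K(s)K(s'+t)-K(s')K(s+t)
\]
is non-negative for $t<0$ and non-positive for $t>0$. It is positive for $y_1-s'<t<y_1-s$. Integrating it against $k_\epsilon(z_\epsilon+t)$ gives $K(s)I(s')>K(s')I(s)\ge0$, which proves the claim.

If $\Phi$ were not strictly quasi-concave, it would have a local minimum at some point $x_0$. For small $\epsilon$ we would have $\Phi(x_0-2\epsilon)\ge\Phi(x_0)$. By \eqref{eq:I} and the claim, this implies $\Phi(x_0)>\Phi(x_0+2\epsilon)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:power}]
For $p>1$, Proposition \ref{pr:costs} applies with $k(z)=\pm p(p-1)|z|^{p-2}$. One of $k$ and $-k$ is peaked, and $k$ itself is peaked for the costs in (ii). So (i) follows from Theorem \ref{thm:main}, and (ii) from Theorem \ref{thm:mu}. The case $p=1$ is Theorem \ref{thm:known}.

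Let $p<1$. We show that $\Gamma_x\setminus\{x\}$ has at most two points for all but countably many $x$. If it has three, choose disjoint compact intervals $U_0,\dots,U_3$ with rational endpoints such that $x\in U_0$ and each of $U_1,U_2,U_3$ meets $\Gamma_x$. Suppose that $x<x'$ lead to the same intervals. By \eqref{eq:zero}, the function $F(y):=|y-x|^p-|y-x'|^p$ agrees with an affine function $L$ at three points outside $[x,x']$. By symmetry we may assume that two of them lie to the right of $x'$. On that side $F$ is positive, decreasing and strictly convex. So there is no third point on that side, and $L$ is positive to the left of $x$, where $F$ is negative. This contradiction proves the assertion.

Now let $\P,\P'$ be minimisers and $\Q$ their average. For $\mu$-a.e.\ $x$, the measure $\Q_x$ has barycentre $x$ and is carried by $x$ and at most two other points. If it charges three points, then $x$ is the middle one. So Proposition \ref{pr:criterion} applies with $G$ equal to the diagonal.
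\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radial}]
The last assertion is proved in Example \ref{ex:radial}. For the first, note that $c(x,y)=\chi(|x-y|^2)$ with $\chi$ strictly concave on $[0,\infty[$. Let $\omega$ be the uniform law on the unit sphere, and let $\epsilon$ be a fair random sign independent of everything else. Let $\bar\mu$ and $\bar\nu$ be the laws of $\epsilon|X|$ and $\epsilon|Y|$, where $X\sim\mu$ and $Y\sim\nu$.

{\bf Step 1.} Let $(X,Y)$ have a law in $\MT(\mu,\nu)$. Put $\theta:=X\cdot Y/(|X||Y|)$, with $\theta:=0$ if $|X||Y|=0$. Let $\eta$ be a random sign with $\E[\eta\,|\,X,Y]=\theta$, and put
\[
\bar X:=\epsilon|X|,\qquad \bar Y:=\epsilon\eta|Y|.
\]
Since $\E[\theta|Y|\,|\,X]=|X|$, the law of $(\bar X,\bar Y)$ belongs to $\MT(\bar\mu,\bar\nu)$. Also $\E[(\bar X-\bar Y)^2\,|\,X,Y]=|X-Y|^2$. By Jensen's inequality, $(\bar X,\bar Y)$ costs no more than $(X,Y)$, and it costs strictly less unless $X$ and $Y$ are a.s.\ linearly dependent.

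Conversely, let $(\bar X,\bar Y)$ have a law in $\MT(\bar\mu,\bar\nu)$, and let $V\sim\omega$ be independent of it. Then $(\bar XV,\bar YV)$ has a law in $\MT(\mu,\nu)$, with the same cost. So the two problems have the same value, and $X,Y$ are a.s.\ linearly dependent under every minimiser in $\R^d$. By Corollary \ref{cor:power}, the problem for $(\bar\mu,\bar\nu)$ has a unique minimiser $\bar\P$.

{\bf Step 2.} Let $(X,Y)$ be distributed according to a minimiser. One of the events $\{X\ne0\}$ and $\{Y\neq0\}$ has probability one, so $X$ and $Y$ span a line. Choose one of its two unit vectors $V$ by an independent fair coin, and write $X=\xi V$ and $Y=\zeta V$.

By radial symmetry, the law of $(V,\xi)$ restricted to $\{\xi\ne0\}$ is $\omega\otimes\bar\mu|_{\R\setminus\{0\}}$. The same holds for $(V,\zeta)$ and $\bar\nu$. One of these two measures has full mass, so $V\sim\omega$. It follows that $(V,\xi)\sim\omega\otimes\bar\mu$ and $(V,\zeta)\sim\omega\otimes\bar\nu$.

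On $\{\xi\ne0\}$ the pair $(V,\xi)$ is a function of $X$ and the coin. Hence $\E[\zeta-\xi\,|\,V,\xi]=0$ on this event. The measures $\bar\mu,\bar\nu$ are centred, so $\E[\zeta-\xi\,|\,V]=0$, and therefore the same identity holds on $\{\xi=0\}$. Thus the conditional law of $(\xi,\zeta)$ given $V$ belongs a.s.\ to $\MT(\bar\mu,\bar\nu)$. By Step 1 its average cost is minimal, so it equals $\bar\P$ a.s. This determines the law of $(X,Y)$.
\end{proof}

\section{Some instructive examples}\label{sec:examples}

\begin{example}\label{ex:four}
We construct a smooth cost whose differences $c(x,\cdot)-c(x',\cdot)$ meet every affine function in at most four points, and absolutely continuous marginals with more than one minimiser.

For $i,j\in\{1,2,3,4\}$ and $t\in[0,\tau]$ consider the triple
\[
T^{ij}(t)=(T_1,T_2,T_3):=(-100+i+t,\ j-2t,\ 100-i-j+t).
\]
Its entries sum to zero. Put $x^{ij}(t):=T_1T_2T_3/1000$. The sixteen numbers $x^{ij}(0)$ are distinct and lie in $]-38,-9[$. The derivative of $1000\,x^{ij}$ is $-T_2^2-2T_1T_3$, which is positive for small $t$. So for small $\tau$ the maps $x^{ij}$ are diffeomorphisms onto disjoint subintervals of $]-38,-9[$. Choose a smooth function $S$ with $S(x^{ij}(t))=T_1T_2+T_1T_3+T_2T_3$, and set
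\[
c(x,y):=\big(y^3+S(x)y-1000x\big)^2 .
\]
For $x\ne x'$, the difference $c(x,\cdot)-c(x',\cdot)$ is a polynomial of degree at most four with a non-zero cubic term. So it meets every affine function in at most four points. Moreover $c\ge0$, and $c(x^{ij}(t),\cdot)$ vanishes on $T^{ij}(t)$.

Let $\kappa^{ij}_t$ be the probability measure on $T^{ij}(t)$ which has barycentre $x^{ij}(t)$ and gives weight $1/10$ to $T_3$. Its other two weights exceed $1/10$. Draw $(i,j,t)$ uniformly, put $X=x^{ij}(t)$, and draw $Y$ from $\kappa_t^{ij}$. This defines a martingale coupling of cost zero, whose marginals $\mu,\nu$ have densities and compact supports.

Let $\gamma^{ij}_t$ be the signed measure on $T^{ij}(t)$ which annihilates affine functions, has total variation one, and is negative at $T_2$. For fixed $t$, these sixteen measures live on $4+4+7=15$ points. Hence there are coefficients $s^{ij}(t)$, which we may choose measurable in $t$, with
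\[
\max_{i,j}|s^{ij}(t)|=1,\qquad\sum_{i,j}s^{ij}(t)\gamma^{ij}_t=0.
\]
Replacing $\kappa_t^{ij}$ by $\kappa_t^{ij}+s^{ij}(t)\gamma_t^{ij}/10$ gives a second element of $\MT(\mu,\nu)$ of cost zero.
\end{example}

\begin{example}\label{ex:atoms}
We show that atoms in both marginals destroy uniqueness for every cost $\phi(y-x)$ with $\phi$ even. Let
\[
\mu=\tfrac12(\delta_{-1}+\delta_1),\qquad \nu=\tfrac38\delta_{-2}+\tfrac14\delta_0+\tfrac38\delta_2 .
\]
An element of $\MT(\mu,\nu)$ is determined by the numbers $t_\pm:=\P_{\pm1}(\{0\})$. All pairs $t_\pm\ge0$ with $t_++t_-=1/2$ occur, and no others. By symmetry, the conditional costs at $x=1$ and $x=-1$ are given by the same affine function of $t_+$ and $t_-$ respectively. So all these couplings have the same cost.
\end{example}

\begin{example}\label{ex:cubic}
We show that a subtwisted cost and an atomless $\mu$ do not suffice for uniqueness. The cost $c(x,y)=xy^3$ is subtwisted. Let $\mu$ be uniform on $[-\frac12,\frac12]$ and let $\nu=\frac38\delta_{-1}+\frac14\delta_0+\frac38\delta_1$. For $|t|\le\frac12$, the kernels
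\[
\P_x(\{0\})=\tfrac14+tx,\qquad \P_x(\{\pm1\})=\tfrac12\big(\tfrac34-tx\pm x\big)
\]
define distinct elements of $\MT(\mu,\nu)$. Since $y^3=y$ on $\supp\nu$, every element of $\MT(\mu,\nu)$ has cost $\E[XY]=\E[X^2]$. Here $\Phi_{-1,0,1}$ vanishes identically.
\end{example}

\begin{example}\label{ex:radial}
We prove the last assertion of Theorem \ref{thm:radial}. For $c=-|x-y|$, an example of non-uniqueness with radial marginals is already in \cite{GKL}.

The costs in question have the form $\chi(|x-y|^2)$ with $\chi$ convex. Let $d\ge2$, let $\mu$ be the standard Gaussian law on $\R^d$ with density $m$, and let $\nu:=\mu*\omega$, where $\omega$ is the uniform law on the unit sphere. Every element of $\MT(\mu,\nu)$ satisfies $\E|Y-X|^2=1$. By Jensen's inequality, any element with $|Y-X|=1$ a.s.\ is a minimiser.

Put $H_1(z):=z_1z_2$ and $H_2(z):=z_1^2-z_2^2$. Fix a non-zero $u\in C_c^\infty(\R^d)$ and let $a_i:=u*(H_i\omega)$. The functions $a_i$ are non-zero, because $u$ and $H_i\omega$ have non-zero analytic Fourier transforms. For small $|t|$, let $(X,Y-X)$ have the law
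\[
\Big(m(x)+t\big(a_2(x)H_1(z)-a_1(x)H_2(z)\big)\Big)\,dx\,\omega(dz).
\]
The functions $H_i$ are even and have $\omega$-mean zero, so $X\sim\mu$ and $\E[Y|X]=X$. The law of $Y$ differs from $\nu$ by
\[
t\big(a_2*(H_1\omega)-a_1*(H_2\omega)\big)=0 .
\]
Since $H_1$ and $H_2$ are linearly independent on the sphere, different values of $t$ give different minimisers.
\end{example}

\end{document}
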